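\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\I}{\operatorname{I}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Ent}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Markov renewal processes and convex duality]{Large deviations for heavy tailed Markov renewal processes by convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Mariani--Zambotti large deviations principle for the empirical measure and flow of a Markov renewal process on a finite set, with arbitrary waiting time distributions. The rate functional is the support function of the domain of convergence of a geometric series of matrices. The upper bound then follows from Chebyshev's inequality, and the lower bound from concatenation of loops and the Hahn--Banach theorem. The proof uses no change of measure, no law of large numbers and no approximation by regular profiles.
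\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A motivating example}
Let a particle hop among finitely many traps, and suppose that the trapping times have finite mean and polynomial tails. We observe it up to a large time $t$, recording its jumps and the fraction of time it spends in sojourns of each length. One sojourn of length comparable to $t$ costs only a power of $t$ in probability. Hence the frequency of jumps can take any value below the typical one at no exponential cost, and the recorded distribution of lengths then develops an atom at infinity. No Markov renewal process with finite mean waiting times has such an atom as its typical behaviour, so the usual change of measure does not directly give the lower bound.

The large deviations principle in this setting is due to Mariani and Zambotti \cite{MZ}. Related results concern renewal processes \cite{LMZ} and continuous time Markov chains \cite{BFG}, and an extension to countable state spaces is given in \cite{JJW}. The lower bound in \cite{MZ} is first proved for profiles with an irreducible flow and no atom at infinity, by tilting, laws of large numbers and an entropy estimate. A density lemma then reaches the other profiles. Coercivity of the rate and exponential tightness are proved separately.

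We give a proof in which all profiles are treated at once. The tails enter the lower bound only through the following observation: if $f$ is continuous on $[0,+\infty]$ and $e^{\tau f(\tau)}$ is integrable for a waiting time distribution, then $f(+\infty)$ is at most the abscissa of convergence of its exponential moments. A single test function provides both coercivity and the compactness needed for the upper bound.

The method descends from the subadditive approach of Lanford \cite{La} and Bahadur and Zabell \cite{BZ}, and from the duality proof of Cram\'er's theorem by Cerf and Petit \cite{CP}. Closest to it is Zamparo's treatment of lattice renewal processes \cite{Z1}, where supermultiplicativity is obtained by conditioning on a renewal at time $t$. For non-lattice waiting times that conditioning is not available, and \cite{Z2} goes through Cram\'er's theorem instead. Here we concatenate loops whose duration is prescribed only approximately, and we compare their cost directly with a Green series. The description of renewal asymptotics by a support function goes back to Borovkov and Mogulskii \cite{BM}, and the matrices we use are the standard transforms of Markov additive processes \cite{NN}. Our test functions in Section~\ref{s:I} are continuous versions of those in \cite{MZ}, and the bound on the unfinished sojourn in Section~\ref{s:up} is also found there. No large deviations result from any of these papers is used.

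\subsection{Main results}
We write $\cP(X)$ for the Borel probability measures on a compact metrizable space $X$, with the narrow topology, and $\nu(f)$ for $\int f\,d\nu$. Our conventions are $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$. The relative entropy is
\begin{equation}\label{e:ent}
\Ent(\nu\,|\,\psi):=\sup_{\varphi\in C(X)}\big\{\nu(\varphi)-\log\psi(e^\varphi)\big\}.
\end{equation}
The supremum is the same over bounded measurable functions \cite[Lemma~1.4.3]{DE}, so truncation gives the usual entropy inequality
\begin{equation}\label{e:entineq}
\nu(\varphi)\le \Ent(\nu\,|\,\psi)+\log\psi(e^\varphi),\qquad \varphi\in L^1(\nu).
\end{equation}

The data of the model are:
\begin{enumerate}[\upshape(a)]
\item an irreducible stochastic matrix $(p_{x,y})$ on a finite set $E$;
\item for each $x\in E$, a law $\psi_x\in\cP([0,+\infty])$ carried by $]0,+\infty[$;
\item an initial law $\gamma\in\cP(E)$.
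\end{enumerate}
Under $\bbP$, let $(X_k)_{k\ge0}$ be the Markov chain with transition matrix $p$ and initial law $\gamma$. Given the chain, let $(\tau_k)_{k\ge1}$ be independent, $\tau_k$ having law $\psi_{X_{k-1}}$. We write $\bbP_x$ and $\E_x$ when the chain starts at $x$. Set $S_n:=\tau_1+\dots+\tau_n$, which tends to $+\infty$ almost surely, and $N_t:=\max\{n\ge0:S_n\le t\}$. For $t>0$, the empirical measure and the empirical flow are
\[
\mu_t:=\frac1t\int_0^t\delta_{(X_{N_s},\tau_{N_s+1})}\,ds,\qquad
Q_t:=\frac1t\sum_{k=1}^{N_t+1}\delta_{(X_{k-1},X_k)}.
\]
The pair $Z_t:=(\mu_t,Q_t)$ belongs to
\[
\Lambda:=\cP(E\times[0,+\infty])\times[0,+\infty[^{E\times E},
\]
which carries the product topology.

For $(\mu,Q)\in\Lambda$ put $\mu_x(d\tau):=\mu(x,d\tau)$ and $q_x:=\sum_yQ(x,y)$, and let
\[
\Lambda_0:=\Big\{(\mu,Q)\in\Lambda:\ \mu_x(1/\tau)=q_x=\sum_yQ(y,x)\ \text{ for all }x\in E\Big\}.
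\]
If $(\mu,Q)\in\Lambda_0$ and $q_x>0$, we obtain probability measures by setting
\[
p^Q_{x,y}:=\frac{Q(x,y)}{q_x},\qquad \psi_x^\mu(d\tau):=\frac{\mu_x(d\tau)}{q_x\,\tau}.
\]
If $q_x=0$, then $\mu_x$ is carried by $\{+\infty\}$, and we take $p^Q_{x,\cdot}:=p_{x,\cdot}$ and $\psi^\mu_x:=\psi_x$. With
\[
\xi(x):=\sup\{c\ge0:\psi_x(e^{c\tau})<+\infty\}\in[0,+\infty],
\]
the rate functional of \cite{MZ} equals $+\infty$ outside $\Lambda_0$, and on $\Lambda_0$ it is
\[
\I(\mu,Q):=\sum_{x\in E}\Big[q_x\,\Ent(p^Q_{x,\cdot}\,|\,p_{x,\cdot})+q_x\,\Ent(\psi^\mu_x\,|\,\psi_x)+\xi(x)\,\mu_x(\{+\infty\})\Big].
\]
We prove the following two statements of \cite{MZ}.

\begin{prop}\label{p:good}
For every $r\in\R$, the set $\{\I\le r\}$ is compact in $\Lambda$.
\end{prop}

\begin{theorem}\label{t:main}
As $t\to+\infty$, the law of $Z_t=(\mu_t,Q_t)$ obeys a large deviations principle with speed $t$ and good rate $\I$. That is, for all closed $\mathcal C\subset\Lambda$ and all open $\mathcal O\subset\Lambda$,
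\begin{align}
\limsup_{t\to+\infty}\frac1t\log\bbP(Z_t\in\mathcal C)&\le-\inf_{\mathcal C}\I,\label{e:up}\\
\liminf_{t\to+\infty}\frac1t\log\bbP(Z_t\in\mathcal O)&\ge-\inf_{\mathcal O}\I.\label{e:low}
\end{align}
\end{theorem}

\subsection{Large deviations for the occupation measure}
As in \cite{MZ}, the contraction principle \cite[Theorem~4.2.1]{DZ}, applied to the $E$-marginal of $\mu_t$, has the following consequence.

\begin{coro}
The law of $\frac1t\int_0^t\delta_{X_{N_s}}\,ds$ obeys a large deviations principle on $\cP(E)$ with speed $t$ and good rate
\[
\nu\mapsto\inf\big\{\I(\mu,Q):\mu_x([0,+\infty])=\nu(x)\text{ for all }x\in E\big\}.
\]
\end{coro}

Section~\ref{s:I} expresses $\I$ as a support function and proves Proposition~\ref{p:good}. The bounds \eqref{e:up} and \eqref{e:low} are proved in Sections~\ref{s:up} and~\ref{s:low}.

\section{The functional $\I$}\label{s:I}

This section is deterministic. We regard a pair $w=(\mu,Q)$ as one measure on the compact disjoint union
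\[
K:=(E\times[0,+\infty])\sqcup(E\times E).
\]
Let $\cM$ be the cone of finite positive measures on $K$, with the narrow topology. Write $|w|$ for the total mass of $w$ and $T(w)$ for the mass of $\mu$. Then $\Lambda=\{w\in\cM:T(w)=1\}$, and the sets $\{|w|\le R\}$ are compact. A function $\theta\in C(K)$ is a pair $(f,g)$, and
\[
\pair{\theta}{w}:=\sum_x\mu_x(f_x)+\sum_{x,y}Q(x,y)\,g(x,y),\qquad f_x:=f(x,\cdot).
\]
We attach to $\theta$ two matrices with entries in $[0,+\infty]$:
\[
A_\theta(x,y):=p_{x,y}\,e^{g(x,y)}\,\psi_x(e^{\tau f_x}),\qquad G_\theta:=\sum_{n\ge0}A_\theta^n.
\]
Let $\Gamma$ be the set of $\theta\in C(K)$ for which all entries of $G_\theta$ are finite. Let $\Gamma_0$ consist of those $(f,g)\in\Gamma$ for which $\tau f_x(\tau)$ is bounded below on $E\times{]0,+\infty[}$.

\begin{prop}\label{p:var}
For every $z\in\Lambda$,
\[
\I(z)=\sup_{\theta\in\Gamma}\pair{\theta}{z}=\sup_{\theta\in\Gamma_0}\pair{\theta}{z}.
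\]
\end{prop}

\begin{proof}
Write $z=(\mu,Q)$. We first show that $\pair{\theta}{z}\le\I(z)$ for $\theta=(f,g)\in\Gamma$, and we may assume $z\in\Lambda_0$. The vector $u(x):=\sum_yG_\theta(x,y)$ satisfies $1\le u<+\infty$ and $A_\theta u\le u$. With $h(x,y):=g(x,y)+\log u(y)-\log u(x)$, the last inequality reads
\begin{equation}\label{e:row}
\psi_x(e^{\tau f_x})\,\sum_yp_{x,y}\,e^{h(x,y)}\le1.
\end{equation}
If $q_x>0$, apply \eqref{e:entineq} to $h(x,\cdot)$ and to $\tau f_x$, which is $\psi^\mu_x$-integrable because $f$ is bounded. By \eqref{e:row},
\[
\int_{]0,+\infty[}f_x\,d\mu_x+\sum_yQ(x,y)\,h(x,y)\le q_x\,\Ent(\psi^\mu_x\,|\,\psi_x)+q_x\,\Ent(p^Q_{x,\cdot}\,|\,p_{x,\cdot}).
\]
If $q_x=0$, both sides vanish. Moreover \eqref{e:row} implies $\psi_x(e^{c\tau})<+\infty$ for all $c<f_x(+\infty)$, so that $f_x(+\infty)\le\xi(x)$. Now sum over $x$. Since $z\in\Lambda_0$, we have $\mu_x(\{0\})=0$ and $\sum Qh=\sum Qg$, and we obtain $\pair{\theta}{z}\le\I(z)$.

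It remains to prove $\I(z)\le\I_0:=\sup_{\theta\in\Gamma_0}\pair{\theta}{z}$, and we may assume $\I_0<+\infty$. For each $x$ choose $\varphi_x\in C([0,+\infty])$, a real number $v(x)$, a real number $c_x\ge0$ with $\psi_x(e^{c_x\tau})<+\infty$, and a function $h(x,\cdot)$ with $\sum_yp_{x,y}e^{h(x,y)}=1$. For $\eps>0$ define $\theta^\eps=(f^\eps,g^\eps)$ by
\begin{align*}
f^\eps_x(\tau)&:=\frac{\varphi_x(\tau)}{\tau+\eps}+c_x\min(\eps\tau,1),\\
g^\eps(x,y)&:=h(x,y)-\log\psi_x(e^{\tau f^\eps_x})+v(x)-v(y)-\eps.
\end{align*}
We have $-\|\varphi_x\|_\infty\le\tau f^\eps_x\le\|\varphi_x\|_\infty+c_x\tau$, and $A_{\theta^\eps}$ is conjugate to $e^{-\eps}$ times a stochastic matrix. Hence $\theta^\eps\in\Gamma_0$. By dominated convergence, $\psi_x(e^{\tau f_x^\eps})\to\psi_x(e^{\varphi_x})$ as $\eps\downarrow0$.

First take $\varphi_x\equiv a$ at one site $x$, and all the other parameters equal to $0$. Letting $\eps\downarrow0$ in $\I_0\ge\pair{\theta^\eps}{z}$ gives, by monotone convergence, $\I_0\ge a\,(\mu_x(1/\tau)-q_x)$ for every $a\in\R$. Thus $\mu_x(1/\tau)=q_x<+\infty$ for all $x$. Dominated convergence now applies for any choice of the parameters, and yields
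\begin{align*}
\I_0\ge{}&\sum_x\Big[\mu_x(\varphi_x/\tau)-q_x\log\psi_x(e^{\varphi_x})+\sum_yQ(x,y)\,h(x,y)+c_x\,\mu_x(\{+\infty\})\Big]\\
&+\sum_xv(x)\Big[q_x-\sum_yQ(y,x)\Big].
\end{align*}
As $v$ is arbitrary, $z\in\Lambda_0$ and the second line vanishes. By \eqref{e:ent} and the definition of $\xi$, the supremum of the first line over $\varphi$, $h$ and $c$ is $\I(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:good}]
Let $\theta_0:=(-a/(1+\tau),\,1)$, with $a>0$ so large that $\psi_x(e^{-a\tau/(1+\tau)})\le e^{-2}$ for all $x$. The row sums of $A_{\theta_0}$ are at most $e^{-1}$, so $\theta_0\in\Gamma_0$. On $\Lambda$ we have $\pair{\theta_0}{z}\ge\sum_xq_x-a$, and therefore
\begin{equation}\label{e:Kr}
\mathcal K_r:=\{z\in\Lambda:\pair{\theta_0}{z}\le r\}\quad\text{is compact for every }r\in\R.
\end{equation}
By Proposition~\ref{p:var}, $\{\I\le r\}$ is a closed subset of $\mathcal K_r$.
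\end{proof}

\section{Upper bound}\label{s:up}

Consider the $\cM$-valued additive process
\[
W_n:=\sum_{k=1}^n\big(\tau_k\,\delta_{(X_{k-1},\tau_k)},\ \delta_{(X_{k-1},X_k)}\big),\qquad n\ge0,
\]
for which $T(W_n)=S_n$ and $|W_n|=S_n+n$. Conditioning on the chain gives
\begin{equation}\label{e:green}
G_\theta(x,y)=\sum_{n\ge0}\E_x\big[e^{\pair{\theta}{W_n}};\,X_n=y\big].
\end{equation}
The definition of $Z_t$ can be written as
\begin{equation}\label{e:ZW}
tZ_t=W_{N_t+1}-(S_{N_t+1}-t)\,\big(\delta_{(X_{N_t},\tau_{N_t+1})},\,0\big),
\end{equation}
where $0<S_{N_t+1}-t\le\tau_{N_t+1}$. In particular $W_{N_t}\le tZ_t\le W_{N_t+1}$ as measures.

\begin{proof}[Proof of \eqref{e:up}]
Let $\theta=(f,g)\in\Gamma_0$, and take $b\ge0$ with $\tau f\ge-b$. By \eqref{e:ZW}, $t\pair{\theta}{Z_t}\le b+\pair{\theta}{W_{N_t+1}}$. Hence, by \eqref{e:green},
\[
\E\,e^{t\pair{\theta}{Z_t}}\le e^b\sum_{n\ge0}\E\,e^{\pair{\theta}{W_n}}=:C_\theta<+\infty,
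\]
and $\bbP(\pair{\theta}{Z_t}>r)\le C_\theta\,e^{-rt}$ for all $r\in\R$ and $t>0$.

Let $r<\inf_{\mathcal C}\I$. By Proposition~\ref{p:var}, the open sets $\{\pair{\theta}{\cdot}>r\}$, $\theta\in\Gamma_0$, cover $\mathcal C$. The one given by $\theta_0$ leaves uncovered only $\mathcal C\cap\mathcal K_r$, which is compact by \eqref{e:Kr}. So finitely many of them cover $\mathcal C$, and $\bbP(Z_t\in\mathcal C)\le Ce^{-rt}$ with $C$ independent of $t$. Let $r\uparrow\inf_{\mathcal C}\I$.
\end{proof}

\section{Lower bound}\label{s:low}

We define a functional $\J$ as the least cost of a loop with a given profile. We prove the lower bound with rate $\J$ by repeating such a loop, and then show by duality that $\J\le\I$.

Give $K$ a compatible metric, bounded by $1$, for which its two parts are at distance $1$. For a signed measure $w$, let $\|w\|$ be the supremum of $\pair{\theta}{w}$ over all $1$-Lipschitz $\theta$ with $|\theta|\le1$. This norm induces the narrow topology on $\cM$ \cite[Theorem~8.3.2]{Bo}. Clearly $|T(w)|\le\|w\|$, and $\|w\|=|w|$ for $w\in\cM$. We denote by $B(w,\eps)$ the open ball in $\cM$.

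Fix a site $o$ with $\gamma(o)>0$. For $w\in\cM$ and $\eps>0$ set
\begin{gather*}
\ell(w,\eps):=-\log\,\sup_{n\ge0}\,\bbP_o\big(X_n=o,\ \|W_n-w\|<\eps\big),\\
\J_\eps(w):=\inf_{s\in\mathbb Q,\ s>0}\frac{\ell(sw,s\eps)}{s},\qquad
\J(w):=\sup_{\eps>0}\J_\eps(w)\in[0,+\infty].
\end{gather*}
Note that $\J_\eps(w)$ increases to $\J(w)$ as $\eps\downarrow0$.

\subsection{Repeating a loop}

\begin{lemma}\label{l:loop}
If $\mathcal O\subset\Lambda$ is open and $z\in\mathcal O$, then
\[
\liminf_{t\to+\infty}\frac1t\log\bbP(Z_t\in\mathcal O)\ge-\J(z).
\]
\end{lemma}

\begin{proof}
Assume $\J(z)<+\infty$. Take $\eps\in{]0,1[}$ so small that $T(w)>0$ and $w/T(w)\in\mathcal O$ for all $w\in B(z,2\eps)$. By the definition of $\J$ there are $s>0$ and $n$ such that
\[
\bbP_o\big(X_n=o,\ \|W_n-sz\|<s\eps\big)\ge e^{-s(\J(z)+\eps)},
\]
and $n\ge1$ because $\|z\|\ge1>\eps$. Put $k:=\lceil t/(s(1-\eps))\rceil$, and let $D$ be the event that $X_0=o$ and
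\[
X_{in}=o,\qquad\|W_{in}-W_{(i-1)n}-sz\|<s\eps,\qquad i=1,\dots,k.
\]
The Markov property gives $\bbP(D)\ge\gamma(o)\,e^{-ks(\J(z)+\eps)}$.

On $D$, each of the $k$ loops lasts more than $s(1-\eps)$ and less than $2s$. Hence $S_{jn}\le t<S_{(j+1)n}$ for some $j<k$, and $j+1>t/(2s)$. By \eqref{e:ZW}, $W_{jn}\le tZ_t\le W_{(j+1)n}$, so that
\[
\|tZ_t-jsz\|\le\|W_{jn}-jsz\|+|W_{(j+1)n}-W_{jn}|\le js\eps+s(|z|+1).
\]
For all $t$ beyond a deterministic threshold, this gives $tZ_t/(js)\in B(z,2\eps)$, and thus $Z_t\in\mathcal O$, on $D$. The lower limit in the statement is therefore at least $-(\J(z)+\eps)/(1-\eps)$. Let $\eps\downarrow0$.
\end{proof}

\subsection{Duality}
We use the following form of the Hahn--Banach theorem \cite[Chapter~I, Proposition~3.1]{ET}: on a locally convex Hausdorff space, a convex lower semicontinuous function with values in $[0,+\infty]$ is the supremum of its continuous affine minorants.

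\begin{lemma}\label{l:dual}
For every $z\in\cM$,
\[
\J(z)=\sup\big\{\pair{\theta}{z}:\ \theta\in C(K),\ \pair{\theta}{\cdot}\le\J\text{ on }\cM\big\}.
\]
\end{lemma}

\begin{proof}
Running one loop after another shows that
\[
\ell(w+w',\eps+\eps')\le\ell(w,\eps)+\ell(w',\eps').
\]
Two positive rationals $s,s'$ have a common multiple $r=ks=k's'$, with $k,k'$ positive integers, and then
\[
\ell\big(r(w+w'),2r\eps\big)\le k\,\ell(sw,s\eps)+k'\,\ell(s'w',s'\eps).
\]
Dividing by $r$, we get $\J_{2\eps}(w+w')\le\J_\eps(w)+\J_\eps(w')$, so $\J$ is subadditive. The definitions also give $\J(0)=0$ (take $n=0$) and $\J(rw)=r\J(w)$ for rational $r>0$. Finally $\J_{2\eps}(w)\le\J_\eps(w')\le\J(w')$ whenever $\|w-w'\|<\eps$, so $\J$ is lower semicontinuous. Its epigraph is thus closed, and stable under sums and positive rational dilations. Hence it is a convex cone.

The cone $\cM$ is closed in the space of signed measures with the weak-$*$ topology, whose dual is $C(K)$. Extending $\J$ by $+\infty$ outside $\cM$, we find that it is the supremum of its minorants $\pair{\theta}{\cdot}+b$. Every such minorant has $b\le\J(0)=0$, and satisfies $\pair{\theta}{\cdot}\le\J$ by homogeneity.
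\end{proof}

\begin{lemma}\label{l:conv}
If $\theta\in C(K)$ and $\pair{\theta}{\cdot}\le\J$ on $\cM$, then $\theta-3\delta\in\Gamma$ for every constant $\delta>0$.
\end{lemma}

\begin{proof}
For each $w\in\cM$ choose $\eps_w>0$ so small that $\J_{\eps_w}(w)\ge\pair{\theta}{w}-\delta$ and $\pair{\theta}{\cdot}\le\pair{\theta}{w}+\delta$ on $B(w,\eps_w)$. For all integers $n\ge0$ and $s\ge1$,
\[
\E_o\big[e^{\pair{\theta}{W_n}};\,X_n=o,\ W_n/s\in B(w,\eps_w)\big]\le e^{s(\pair{\theta}{w}+\delta)}\,e^{-s\J_{\eps_w}(w)}\le e^{2\delta s}.
\]
A finite number $m$ of these balls cover the compact set $\{|w|\le1\}$, so that
\[
\E_o\big[e^{\pair{\theta}{W_n}};\,X_n=o,\ |W_n|\le s\big]\le m\,e^{2\delta s}.
\]
Set $\theta':=\theta-3\delta$. In \eqref{e:green}, split each term with $n\ge1$ according to the integer $s$ such that $s-1<|W_n|\le s$. Since $|W_n|\ge n$, at most $s$ values of $n$ contribute for each $s$, and
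\[
G_{\theta'}(o,o)\le1+\sum_{s\ge1}s\,m\,e^{2\delta s}\,e^{-3\delta(s-1)}<+\infty.
\]
For $x,y\in E$, irreducibility provides $i,j\ge0$ with $A_{\theta'}^i(o,x)>0$ and $A_{\theta'}^j(y,o)>0$. As $A_{\theta'}^i(o,x)\,G_{\theta'}(x,y)\,A_{\theta'}^j(y,o)\le G_{\theta'}(o,o)$, every entry of $G_{\theta'}$ is finite.
\end{proof}

\begin{proof}[Proof of \eqref{e:low}]
Let $z\in\mathcal O$. If $\pair{\theta}{\cdot}\le\J$ on $\cM$, then Lemma~\ref{l:conv} and Proposition~\ref{p:var} give $\pair{\theta}{z}-3\delta|z|\le\I(z)$ for all $\delta>0$. Hence $\J(z)\le\I(z)$ by Lemma~\ref{l:dual}, and Lemma~\ref{l:loop} yields \eqref{e:low}. This completes the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
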